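\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\sJ}{\mathsf J}
\newcommand{\CD}{\mathcal D}
\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}
\newcommand{\CB}{\mathcal B}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cqo}{C_{\rm qo}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{The pollution effect in the BEM for the electric field integral equation on polyhedral surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

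\begin{document}
\maketitle

\begin{abstract}
We study Raviart--Thomas boundary elements of fixed degree for the electric field integral equation on closed and open Lipschitz polyhedral surfaces, for large wave numbers $k$. We prove that the method suffers from the pollution effect on every such surface. For lowest-order elements on the standard uniform triangulation, with $kh$ small and fixed, there are well-resolved currents whose relative error grows at least linearly in $k$. We also prove $k$-explicit error estimates on meshes graded towards the edges. The upper and lower bounds have matching exponents when the cut-off resolvent is of nontrapping size, in particular when the wave number has a fixed positive imaginary part. For lowest-order elements the thresholds are $h\sim k^{-7/6}$ for accuracy and $h\sim k^{-4/3}$ for uniform quasi-optimality. The main tools are a non-concentration estimate for Maxwell fields near a polyhedral surface and the construction of a spurious discrete surface wave.
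\end{abstract}

\section{Introduction}

This paper concerns the Galerkin boundary element method (BEM) for the electric field integral equation (EFIE) on a polyhedral surface $\G\subset\R^3$ at a large wave number $k$. With lowest-order Raviart--Thomas elements, also called RWG elements \cite{RWG}, this is the method of moments of computational electromagnetics. The mesh size $h$ is commonly taken to be a fixed fraction of the wavelength. We ask how small $h$ really has to be.

For fixed $k$, the method is quasi-optimal once $h$ is small enough. This was proved for shape-regular meshes in \cite{HS,BC,BH}, for the $hp$-version in \cite{BHH}, and by Bespalov and Nicaise \cite{BN} for anisotropic meshes graded towards the edges. These proofs treat the wave-like part of the operator as a compact perturbation. They do not say how the mesh threshold or the quasi-optimality constant depends on $k$.

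Finite element methods of fixed degree need more and more points per wavelength as $k$ grows. This is the pollution effect; see \cite{CGS} for Maxwell's equations. Boundary elements were long believed to be free of it, and this is true for the second-kind Helmholtz Dirichlet equations on smooth nontrapping obstacles \cite{GS}. The work closest to ours is that of Galkowski, Rachh and Spence \cite{GRS}. They obtain sharp mesh conditions for second-kind Helmholtz equations, and prove pollution for trapping obstacles and for the Neumann problem. Their analysis uses the second-kind structure and pseudodifferential calculus on a smooth boundary, neither of which is available here. On the electromagnetic side, spectral errors for model geometries are studied in \cite{W}. Giunzioni, Merlini and Andriulli found errors that grow with $k$ for the two-dimensional EFIE on a circle \cite{GMA1} and for the scalar hypersingular operator on a sphere \cite{GMA2}. We know of no sharp mesh condition, and no proof of pollution, for the three-dimensional EFIE. We give both, for arbitrary Lipschitz polyhedral surfaces.

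Section~\ref{s2} fixes the notation. Section~\ref{s3} describes the meshes and states an upper bound (Theorem~\ref{upper}) and two lower bounds (Theorems~\ref{lower} and~\ref{rwg}). Section~\ref{s4} reduces the upper bound to three properties of a spectral decomposition. These rest on the non-concentration estimate of Section~\ref{s5} and are verified in Section~\ref{s6}. The lower bounds are proved in Section~\ref{s7}.

\section{The electric field integral equation}\label{s2}

Let $\Omega$ be a bounded Lipschitz polyhedron with outward normal $\nu$. Its boundary is divided into closed polygonal faces, which may be coplanar, and $\mathcal E$ is the union of their edges. Either $\G=\partial\Omega$ (the \emph{closed} case), or $\G$ is a union of faces and has a Lipschitz boundary (the \emph{open} case). We write $O=\R^3\setminus\G$ and $\G_\delta=\{x;\ \dist(x,\G)<\delta\}$. The $L^2$-norm over a set $S$ is $\|\cdot\|_S$, and the subscript is omitted for the whole domain.

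The energy space is
\[
\bX=\{u\in \mathbf H^{-1/2}(\dv,\partial\Omega);\ \operatorname{supp}u\subset\G\},
\]
where $\dv$ is the surface divergence. See \cite{BC,BH} for this space and for the traces and potentials used below. We allow weak absorption and take the wave number to be
\[
\zeta=k+i\sigma,\qquad k\ge2,\quad 0\le\sigma\le1 .
\]
Let $\Psi_\zeta$ be the single layer operator with kernel $G_\zeta(x)=e^{i\zeta|x|}/(4\pi|x|)$. Given $f\in\bX'$, the EFIE reads: \emph{find $u\in\bX$ such that}
\begin{equation}\label{efie}
a_\zeta(u,v):=\langle\Psi_\zeta\dv u,\dv v\rangle-\zeta^2\langle\Psi_\zeta u,v\rangle=\langle f,v\rangle\qquad\forall v\in\bX .
\end{equation}
The form $a=a_\zeta$ is bilinear and symmetric. We use the $k$-weighted inner product $(u,v)_k=a_{ik}(u,\bar v)$ on $\bX$ and define $A:\bX\to\bX$ by $(Au,v)_k=a(u,\bar v)$. Since $\int_\G G_{ik}(x-y)\,dS_y\le C/k$, we have
\begin{equation}\label{schur}
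\|u\|_k^2\le C\big(k\|u\|_\G^2+k^{-1}\|\dv u\|_\G^2\big).
\end{equation}

Magnetic fields belong to $\bY=\mathbf H(\curl,O)$, with norm $\|V\|_k^2=\|\curl V\|^2+k^2\|V\|^2$. The current carried by $V\in\bY$ is the jump $\sJ V=\nu\times(V^{\rm ext}-V^{\rm int})\in\bX$. We shall see that $\|u\|_k=\min\{\|V\|_k;\ \sJ V=u\}$.

Let $\Lambda\ge0$ be the self-adjoint operator in $\mathbf L^2(O)$ with domain $\bY$ and $\|\Lambda V\|=\|\curl V\|$. Thus $\Lambda^2=\curl\curl$ with perfectly conducting boundary conditions. The stability of the scattering problem is measured by the cut-off resolvent:
\[
\rho(\zeta)=1+k\big\|1_{\G_1}(\Lambda^2-\zeta^2)^{-1}1_{\G_1}\big\|_{L^2\to L^2}\quad(\sigma>0),\qquad
\rho(k)=\liminf_{\sigma\downarrow0}\rho(k+i\sigma).
\]
The nontrapping size is $\rho=O(1)$. The spectral theorem gives $\rho\le1+1/(2\sigma)$ for every $\G$. Finally, set
\[
\CR=\rho\,k^{1/2}\ \ \text{(closed case)},\qquad \CR=\rho\,k^{1/2}\log k\ \ \text{(open case)}.
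\]

\section{Galerkin BEM on graded meshes. The main results.}\label{s3}

We consider triangulations of $\G$ that are traces of conforming shape-regular tetrahedral meshes of $\Omega$ resolving the faces. The tetrahedra are used only in the proofs. For an element $T$ of diameter $h_T$ put $\ell_T=\min\{1/k,\ h_T+\dist(T,\mathcal E)\}$. Given a grading parameter $\beta\ge1$ and a mesh parameter $h\le1/k$, we require
\begin{equation}\label{grading}
h_T\le C h\,(k\ell_T)^{1-1/\beta}\qquad\text{for all triangles }T\subset\G .
\end{equation}
So the mesh is graded only within a wavelength of the edges, and $\beta=1$ admits quasi-uniform meshes.

Let $\bX_h\subset\bX$ be the Raviart--Thomas space of fixed degree $p\ge0$, where $p=0$ gives the RWG elements. The Galerkin solution $u_h\in\bX_h$ satisfies $a(u-u_h,v)=0$ for all $v\in\bX_h$. Distances in $\bX$ are measured in $\|\cdot\|_k$. We denote by $\Cqo$ the best constant in
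\[
\|u-u_h\|_k\le \Cqo\,\dist(u,\bX_h)\qquad\forall u\in\bX ,
\]
with $\Cqo=\infty$ if the Galerkin matrix is singular.

All constants, including those hidden in $\lesssim$ and $\simeq$, are independent of $k$, $\sigma$ and $h$. They may depend on the geometry, on $p$, on the mesh constants, and on the exponents and cut-off functions that we fix.

\begin{theorem}\label{upper}
Let $0<s\le p+\frac32$, $s<\beta/2$ and $\eps=(kh)^s$. There exist $c,k_0>0$ with the following property. If $k\ge k_0$ and $\eps^2\CR\le c$, then \eqref{efie} and its Galerkin discretisation are uniquely solvable, $\|A^{-1}\|\lesssim\CR$, and
\begin{equation}\label{qo}
\Cqo\lesssim1+\eps\CR .
\end{equation}
If $f$ comes from an incident field without sources in $\G_{2/k}$, and $H$ is the total magnetic field (so that $u=\sJ H$), then
\begin{equation}\label{apriori}
\|u-u_h\|_k\lesssim(\eps+\eps^2\CR)\,k\|H\|_{\G_{1/k}} .
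\end{equation}
\end{theorem}

The lower bounds are local. Choose coordinates so that a face of $\G$ lies in $\{x_3=0\}$ and has the origin as an interior point. Let $B_R$ denote the ball, or the disc in this plane, of radius $R$ about the origin. Fix $r>0$ such that $\partial\Omega\cap B_{5r}$ is a disc in that face, and fix a real function $0\ne\varphi\in C_0^\infty(B_{r/4})$ on the plane. Both theorems below hold for all $\sigma\in[0,1]$, including $\sigma=0$, with no assumption on $\rho$.

\begin{theorem}\label{lower}
Suppose that $h_T\simeq h$ for the triangles meeting $B_{4r}$, and let $\eps=(kh)^{p+3/2}$. For every $\gamma>0$,
\begin{equation}\label{qolow}
\Cqo\gtrsim k^{-\gamma}\min\{\eps k^{1/2},\ \eps^{-1}\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{rwg}
Let $p=0$, and let the mesh in $B_{4r}$ be cut out by the lines $x_1\in h\Z$, $x_2\in h\Z$ and $x_1-x_2\in h\Z$. For every $\gamma\in(0,1)$ there exist $c,k_0>0$ with the following property. If $k\ge k_0$, $kh\le c$ and $k(kh)^6\ge k^\gamma$, then for some $\kappa$ with $\kappa-k\simeq k(kh)^6$ the current $u=\varphi(x)e^{-i\kappa x_1}e_1$ satisfies
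\[
\dist(u,\bX_h)\lesssim(kh)^{3/2}\|u\|_k,\qquad\text{but}\qquad
\|u-u_h\|_k\gtrsim k(kh)^6\,\|u\|_k
\]
for every Galerkin solution $u_h$.
\end{theorem}

\begin{remark}
For small fixed $kh$, the relative error in Theorem~\ref{rwg} is at least of order $k$. To compare the three theorems, let $\beta>2p+3$, $\rho=O(1)$ and $kh=k^{-\alpha}$ with $\alpha>0$. Then $\Cqo$ is bounded if $\alpha>1/(2p+3)$ and unbounded if $\alpha<1/(2p+3)$. Moreover, \eqref{qo} is attained up to a factor $k^{\gamma}$ wherever it applies. For RWG elements, the relative error of currents with $\dist(u,\bX_h)\lesssim(kh)^{3/2}\|u\|_k$ tends to zero if $\alpha>1/6$, and can tend to infinity if $\alpha<1/6$.
\end{remark}

\begin{remark}
Unlike the meshes in \cite{BN}, ours are isotropic. At high frequency this costs nothing. For $\beta>2$, condition \eqref{grading} can be met with $O(h^{-2}+k(kh)^{-\beta})$ triangles. This is $O(h^{-2})$ at both thresholds if $2p+3<\beta<2p+5$.
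\end{remark}

\begin{remark}
We do not estimate $\rho(k)$ for real $k$. On a closed surface it reflects the interior resonances, and we do not claim that the dependence on $\rho$ in \eqref{qo} is sharp. Also, the currents in the lower bounds are grazing waves. Theorem~\ref{rwg} does not assert that the error is large for a given incident plane wave, or in the far field.
\end{remark}

The proof of Theorem~\ref{upper} uses the following notation. Let $m(t)=t$ in the closed case and $m(t)=t\log(2+1/t)$ in the open case. This function is increasing, and for $0<\theta<1$
\begin{equation}\label{m}
m(bt)\le b\,m(t)\quad(b\ge1),\qquad m(bt)\lesssim b^\theta m(t)\quad(b\lesssim1).
\end{equation}
For $1\le w\le k$ put
\[
\mu_w=m\big(\sqrt{w/k}\,\big),\qquad \tau_w(\lambda)=1+|\lambda-k|/w,
\]
so that $\CR\simeq\rho k\mu_1$. Let $\bY_\perp=\bY\cap(\ker\Lambda)^\perp$. We need three properties of fields $V\in\bY_\perp$:
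\begin{itemize}
\item[\bf(A)] the trace and approximation estimate
\[
\|\sJ V\|_k+\eps^{-1}\dist(\sJ V,\bX_h)\lesssim\mu_w^{1/2}\,\|\tau_w(\Lambda)^{p+4}V\|_k,\qquad1\le w\le k;
\]
\item[\bf(B)] the low-order estimate $\dist(\sJ V,\bX_h)\lesssim(kh)^{1/4}\|\tau_k(\Lambda)V\|_k$;
\item[\bf(C)] the gap property: $\dist(\sJ V,\bX_h)\lesssim(kh)^{1/4}\|V\|_k$ if $\dv\sJ V\in\dv\bX_h$.
\end{itemize}
Property (C) is a $k$-explicit counterpart of the gap property in \cite{BC,BN}.

\section{Spectral decomposition technique}\label{s4}

In this section we deduce Theorem~\ref{upper} from (A)--(C). We view the BEM as a problem in the volume, as in \cite{LS}, and split frequencies by functional calculus, as in \cite{GLSW}.

For $u\in\bX$ let $H=\curl(G_\zeta*u)$. Then $\sJ H=u$. In $O$ we have $\curl H=E:=(\nabla\dv+\zeta^2)(G_\zeta*u)$, and $\curl E=\zeta^2H$ in all of $\R^3$. For $\operatorname{Im}\zeta>0$, Green's formula gives
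\begin{equation}\label{green}
\int_O(\curl H\cdot\curl V-\zeta^2H\cdot V)=-\langle E,\sJ V\rangle=a_\zeta(u,\sJ V)\qquad\forall V\in\bY .
\end{equation}
With $ik$ in place of $\zeta$, this says that $H=\sJ^*u$, where the adjoint refers to the inner products $(\cdot,\cdot)_k$. Hence $\sJ\sJ^*=I$, and $\|\cdot\|_k$ is the quotient norm on $\bX$.

Now let $\sigma>0$. Taking $V=\bar H$ gives $-\operatorname{Im}(\bar\zeta a(u,\bar u))\ge\sigma\|u\|_k^2$, so $A$ is invertible. Identity \eqref{green} reads $(\Lambda^2-\zeta^2)(\Lambda^2+k^2)^{-1}H=\sJ^*Au$. Therefore
\begin{equation}\label{inverse}
A^{-1}=\sJ F(\Lambda)\sJ^*,\qquad F(\lambda)=\frac{\lambda^2+k^2}{\lambda^2-\zeta^2}.
\end{equation}

Fix $\phi(\lambda)=\int\phi_0(t)\cos(t\lambda)\,dt$, where $\phi_0\in C_0^\infty(-1,1)$ is even and nonnegative with integral one. For large $k$ define
\[
\psi(\lambda)=\frac{\lambda^2}{\zeta^2}\,\frac{\phi(\lambda-k)+\phi(\lambda+k)}{\phi(i\sigma)+\phi(2k+i\sigma)} .
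\]
Then $\psi(0)=0$, $\psi(\zeta)=1$, and $|\psi|\lesssim\tau_1^{-n}$ on $[0,\infty)$ for every $n$. Also $|1-\psi(\lambda)^2|\lesssim\min\{1,|\lambda-\zeta|\}$ there. Let $\Sigma(0)=-1$ and $\Sigma(\lambda)=1$ for $\lambda>0$. We split
\[
F=\Sigma+F_1+F_2+F\psi^2,
\]
where $F_2$ is the restriction of $F(1-\psi^2)-\Sigma$ to $|\lambda-k|\le k/2$, and $F_1$ is the rest. Then
\[
|F_1(0)|\lesssim k^{-1},\qquad|F_1(\lambda)|\lesssim\tau_k(\lambda)^{-2}\quad(\lambda>0),\qquad|F_2|\lesssim k/\tau_1 .
\]
Let $Q$ be the orthogonal projection of $\bX$ onto $\bX_h^\perp$. Each of $B$, $B'$ will denote either $\sJ$ or $\eps^{-1}Q\sJ$.

\emph{The term $F_1$.} It is uniformly bounded, and (B) gives $\|Q\sJ F_1(\Lambda)\sJ^*Q\|\lesssim k^{-1}+(kh)^{1/2}$.

\emph{The term $F_2$.} Cut its support into the sets where $\tau_1\simeq w$, with dyadic $1\le w\le k$. By (A) and \eqref{m},
\[
\|BF_2(\Lambda)B'^*\|\lesssim\sum_w\frac kw\,\mu_w\le k\mu_1\sum_ww^{-1/2}\lesssim\CR .
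\]

\emph{The term $F\psi^2$.} By (A), the operators $T=B\psi(\Lambda)$ and $T'=B'\bar\psi(\Lambda)$ from $\mathbf L^2(O)$ to $\bX$ have norms $\lesssim k\mu_1^{1/2}$. The function $\psi$ is even and its Fourier transform is supported in $(-1,1)$. The Maxwell propagator $\cos(t\Lambda)$ has propagation speed one. So $T=T1_{\G_1}$ and $T'=T'1_{\G_1}$. The adjoint of $T'$ is $T'^*=(\Lambda^2+k^2)\psi(\Lambda)B'^*$, whence
\[
\|B(F\psi^2)(\Lambda)B'^*\|=\|T1_{\G_1}(\Lambda^2-\zeta^2)^{-1}1_{\G_1}T'^*\|\lesssim\rho k\mu_1\simeq\CR .
\]

\emph{The term $\Sigma$.} Write $\Sigma$ also for $\Sigma(\Lambda)$, a self-adjoint involution of $\bY$. The operator $\widetilde Q=\sJ^*Q\sJ$ is the orthogonal projection with kernel $\sJ^{-1}\bX_h$. Let $\sJ V_h\in\bX_h$, and let $V$ be the component of $V_h$ in $\bY_\perp$. The jump of the curl-free field $V_h-V$ is divergence-free, so (C) applies to $V$. As $\widetilde Q\Sigma V_h=2\widetilde QV$, the operator $K=\widetilde Q\Sigma(I-\widetilde Q)$ has norm $\lesssim(kh)^{1/4}$. Now $(\widetilde Q\Sigma\widetilde Q)^2=\widetilde Q-KK^*$. Hence, for small $kh$, the operator $Q\sJ\Sigma\sJ^*Q$ is invertible on $\bX_h^\perp$ with inverse of norm at most $2$.

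Collecting the terms, we obtain
\begin{equation}\label{three}
\begin{gathered}
\|A^{-1}\|\lesssim\CR,\qquad\|A^{-1}Q\|\lesssim1+\eps\CR,\\
\|QA^{-1}Q-Q\sJ\Sigma\sJ^*Q\|\lesssim k^{-1}+(kh)^{1/2}+\eps^2\CR .
\end{gathered}
\end{equation}
The operator $A$ depends continuously on $\sigma$ in norm. If $\rho(k)<\infty$, its invertibility and \eqref{three} therefore persist at $\sigma=0$.

The condition $\eps^2\CR\le c$ forces $kh$ to be small. So for small $c$ and large $k_0$, the operator $QA^{-1}Q$ has a uniformly bounded inverse on $\bX_h^\perp$. Given $u$, put
\[
u_h=u-A^{-1}(QA^{-1}Q)^{-1}Qu .
\]
Then $Qu_h=0$ and $A(u-u_h)\in\bX_h^\perp$, so $u_h$ is a Galerkin solution. The Galerkin system is thus solvable for all data, and hence uniquely solvable. Estimate \eqref{qo} follows from \eqref{three}.

For \eqref{apriori}, let $H$ now be the total field. Take $\chi\in C_0^\infty(\G_{2/k})$ equal to one on $\G_{1/k}$. Then $\chi H$ lies in the domain of $\Lambda^2$, and $(\Lambda^2-\zeta^2)\chi H$ vanishes on $\G_{1/k}$. Let $\psi_1(\lambda)=(\lambda/\zeta)^2\phi(\lambda/k)/\phi(\zeta/k)$, and note that $\operatorname{Re}\phi(\zeta/k)\ge\cos1$. By the Paley--Wiener theorem, the even functions $\psi_1$ and $(\psi_1-1)/(\lambda^2-\zeta^2)$ have Fourier transforms supported in $(-1/k,1/k)$. Finite propagation speed yields
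\[
u=\sJ(\chi H)=\sJ\psi_1(\Lambda)(\chi H)=\sJ\psi_1(\Lambda)(1_{\G_{1/k}}H).
\]
Property (A) with $w=k$ gives $\dist(u,\bX_h)\lesssim\eps k\|H\|_{\G_{1/k}}$, and \eqref{apriori} follows from \eqref{qo}.

\section{Non-concentration of Maxwell fields near polyhedral surfaces}\label{s5}

Let $M(E,H)=(\curl H,\curl E)$ be the self-adjoint Maxwell operator with domain $\mathbf H_0(\curl,O)\times\bY$. Here $\mathbf H_0(\curl,O)$ is the closure of the test fields. Our goal is the following estimate.

\begin{theorem}\label{nonconc}
Let $0<\theta<1$, $1\le w\le k$ and $0<\delta\lesssim1/k$. Every $U$ in the domain of $M$ that is orthogonal to $\ker M$ satisfies
\[
\|U\|_{\G_\delta}^2\lesssim(k\delta)^\theta\mu_w\big(\|U\|^2+w^{-2}\|(M-k)U\|^2\big).
\]
\end{theorem}

In the interior of a face, the power of $k$ corresponds to the loss of a quarter of a derivative in the trace and restriction estimates of \cite{T,BGT}. The point is to keep this power up to the edges and vertices, where the fields are singular.

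To localise, we use differential forms. On an open set, let $d$ be the $L^2$-closure of the exterior derivative on test forms. The operator $\CD=d+d^*$ is self-adjoint. For $\kappa\in\R$ and $v>0$ put
\[
N_{\kappa,v}(u)^2=\|u\|^2+v^{-2}\|(\CD-\kappa)u\|^2 .
\]
Let $0\le\chi\le1$ be smooth with $|\nabla\chi|\lesssim v$, and let $u$ be in the domain of $\CD$. Then $\chi u$ lies in the domain of $\CD$ on any open set that agrees with the given one near $\operatorname{supp}\chi$, and
\begin{equation}\label{loc}
N_{\kappa,v}(\chi u)^2\lesssim\|u\|^2_{\operatorname{supp}\chi}+v^{-2}\|(\CD-\kappa)u\|^2 .
\end{equation}
On the model domains, $\|u\|_{(\delta)}$ denotes the $L^2$-norm over the points within distance $\delta$ of the boundary.

\subsection{The half-plane and the sector}

\begin{lemma}\label{half}
On a half-plane, $\|u\|_{(\delta)}^2\lesssim\delta\,(v(|\kappa|+v))^{1/2}N_{\kappa,v}(u)^2$.
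\end{lemma}

\begin{proof}
Extend $u$ across the boundary $\{x_2=0\}$ by minus its pull-back under the reflection. This extension commutes with $\CD$. On $\R^2$ the symbol of $\CD$ has eigenvalues $\pm|\xi|$. By the Cauchy--Schwarz inequality in $\xi_2$,
\[
\int|u(x_1,x_2)|^2dx_1\lesssim N_{\kappa,v}(u)^2\,\sup_{\xi_1}\int\frac{d\xi_2}{1+v^{-2}(|\xi|-|\kappa|)^2}.
\]
The set of $\xi_2$ with $||\xi|-|\kappa||\le t$ has measure $\lesssim(t(|\kappa|+t))^{1/2}$. Summation over $t=2^jv$ bounds the last integral by $C(v(|\kappa|+v))^{1/2}$. It remains to integrate over $0<x_2<\delta$.
\end{proof}

Let $S$ be a plane sector of angle $\omega\in(0,2\pi]$, where $\omega=2\pi$ is admitted only in the open case. Put $\alpha=\min\{1,2\pi/\omega-1\}$.

\begin{lemma}\label{sector}
Let $u$ lie in the spectral subspace of $|\CD|$ on $S$ for an interval $[\kappa,K]\subset[0,\infty)$ of length $v>0$. For all $R,\delta>0$,
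\begin{align}
\|u\|^2_{|x|<R}&\lesssim vR\min\{1,KR\}^\alpha\|u\|^2,\label{AH}\\
\|u\|_{(\delta)}^2&\lesssim m\big(\delta(vK)^{1/2}\big)\|u\|^2 .\label{sec}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{AH} is of Agmon--H\"ormander type \cite{AH}. The operator $\CD^2$ is the Dirichlet Laplacian on $0$-forms and the Neumann Laplacian on $2$-forms. It has no kernel on $1$-forms either. Indeed, an element of the kernel has the form $\nabla^\perp g$ with $\nabla g\in L^2$, and is orthogonal to $\nabla^\perp H^1(S)$. Truncating the values of $g$ and using a logarithmic cut-off at infinity shows that it lies in the closure of $\nabla^\perp H^1(S)$, so it vanishes.

By density we may thus assume $\kappa>0$. A $1$-form in the spectral subspace is then an orthogonal sum $\nabla f+\nabla^\perp g$, with $f$ and $g$ in the corresponding Dirichlet and Neumann subspaces. It suffices to prove \eqref{AH} for such a scalar function $f$ and for its gradient.

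Expand $f$ in angular sines or cosines of frequencies $\mu=n\pi/\omega$. The coefficients are Hankel transforms,
\[
f_\mu(\varrho)=\int_\kappa^Kc_\mu(t)J_\mu(t\varrho)t^{1/2}dt,\qquad
f_\mu'\pm\frac\mu\varrho f_\mu=\pm\int_\kappa^Kt\,c_\mu(t)J_{\mu\mp1}(t\varrho)t^{1/2}dt,
\]
with $\|f\|^2=\sum\|c_\mu\|^2$ and $\|\nabla f\|^2=\sum\|tc_\mu\|^2$. The angular integral of $|\nabla f|^2$ equals $\frac12\sum_{\mu,\pm}|f_\mu'\pm\mu f_\mu/\varrho|^2$. As $J_{-1}=-J_1$, only orders $l\ge\min\{0,\pi/\omega-1\}\ge-\frac12$ occur. By the Cauchy--Schwarz inequality in $t$, it is enough to show, uniformly in these $l$, that
\begin{equation}\label{bessel}
\int_0^by(x)^2dx\lesssim b\min\{1,b\}^\alpha,\qquad y(x)=x^{1/2}J_l(x).
\end{equation}
For $b\le1$ this follows from $|J_l(x)|\lesssim x^l$. For $b\ge1$ and $l\le\frac12$ it follows from the boundedness of $y$. For $l>\frac12$ we have $y''+qy=0$, where $q=1-(l^2-\frac14)x^{-2}$ is increasing. So $e=y'^2+qy^2$ increases to its limit $2/\pi$. Since $(xe-yy')'=2y^2$,
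\[
2\int_0^xy^2\le\frac{2x}\pi-\frac12(y^2)'(x).
\]
Integrating over $0<x<2b$ gives $\int_0^by^2\le2b/\pi$. This proves \eqref{bessel} and \eqref{AH}.

For \eqref{sec}, split $u$ according to the sign of $\CD$. We may then assume $\|u\|=1$ and $\|(\CD\mp\kappa)u\|\le v$. Take $C$ large, depending on $\omega$. The disc $|x|\le C\delta$ contributes $\lesssim\delta v$ by \eqref{AH}. Outside it, the $\delta$-neighbourhoods of the boundary rays lie in conical regions where $S$ agrees with a half-plane, or with two half-planes if $\omega=2\pi$.

The part $|x|\ge\max\{C\delta,1/v\}$ contributes $\lesssim\delta(vK)^{1/2}$, by \eqref{loc} and Lemma~\ref{half}. On a dyadic shell $|x|\simeq R$ with $C\delta\le R\le1/v$, we use these two results with $1/R$ in place of $v$. By \eqref{AH} and the inequality $R^2v^2\le vR\min\{1,KR\}^\alpha$, the shell contributes
\[
\lesssim\delta v\,(1+KR)^{1/2}\min\{1,KR\}^\alpha .
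\]
The sum over $R\ge1/K$ is $\lesssim\delta(vK)^{1/2}$. The sum over $R<1/K$ is $\lesssim\delta v$ if $\alpha>0$, and $\lesssim\delta v\log(2+1/(K\delta))$ if $\alpha=0$. Since $v\le(vK)^{1/2}\le K$, we obtain \eqref{sec}.
\end{proof}

\subsection{The wedge and the cone}

\begin{lemma}\label{wedge}
On $S\times\R$ we have $\|u\|_{(\delta)}^2\lesssim m\big(\delta(v(k+v))^{1/2}\big)N_{k,v}(u)^2$.
\end{lemma}

\begin{proof}
The Fourier transform along the edge turns $\CD^2$ into two copies of $\CD_S^2+\xi^2$. Split $u=\sum_{j\ge0}u_j$ spectrally, with $||\CD|-k|\le2^jv$ on $u_j$ and $\|u_j\|\lesssim2^{-j}N_{k,v}(u)$. For each $\xi$, the transform of $u_j$ lies in a spectral subspace of $|\CD_S|$ for an interval $[\kappa,K]$ with
\[
(K-\kappa)K\le K^2-\kappa^2\lesssim4^jv(k+v).
\]
By \eqref{sec} and \eqref{m}, $\|u_j\|_{(\delta)}\lesssim2^{j/2}m(\delta(v(k+v))^{1/2})^{1/2}\|u_j\|$. Now sum over $j$.
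\end{proof}

Near a vertex we use a Morawetz multiplier \cite{Mo}. It is tangent to $\G$, so the boundary terms, which have no sign for Maxwell's equations, do not appear.

\begin{lemma}\label{cone}
Let $x_0$ be a vertex of $\G$, and let $U$ be as in Theorem~\ref{nonconc}. For all $R>0$,
\[
\|U\|^2_{|x-x_0|<R}\lesssim R\,\big(\|U\|^2+\|U\|\,\|(M-k)U\|\big).
\]
\end{lemma}

\begin{proof}
We may assume that $x_0=0$ and that $R$ is small. Fix a cut-off $\chi$ equal to one near $0$ and supported in a ball in which $\G$ is a cone. The flow $\Phi_t$ of $X=\chi(x)\,x/(R^2+|x|^2)^{1/2}$ preserves $O$. Let $P_tV=D\Phi_t^\top\,(V\circ\Phi_t)$, and let $V$ be either component of $U=(E,H)$. By Cartan's formula and approximation, the field
\[
P_tV-V-\int_0^tP_{t'}(\curl V\times X)\,dt'
\]
is curl-free in $O$. For $V=E$ it is even an $L^2$-limit of gradients of test functions. In both cases it is orthogonal to $V$, because $U\perp\ker M$. Hence
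\[
(P_tV,V)=\|V\|^2+t\,(\curl V\times X,V)+o(t).
\]
On the other hand, a change of variables gives
\[
(P_tV,V)=\big(V,(I-t\Theta+O(t^2))P_{-t}V\big),\qquad\Theta=(\dv X)I-DX-DX^\top .
\]
Comparing the terms of order $t$, we find $(V,\Theta V)=-2\operatorname{Re}(\curl V\times X,V)$.

Add these identities for $E$ and $H$. As $\operatorname{Re}[(H\times X,E)+(E\times X,H)]=0$, the right-hand side is $\lesssim\|U\|\,\|(M-k)U\|$. Where $\chi=1$, write $X=g(|x|)x/|x|$. The eigenvalues of $\Theta$ there are $g'$ and $2g/|x|-g'\ge g'$. Moreover $g'=R^2(R^2+|x|^2)^{-3/2}$ is positive, and $g'\gtrsim1/R$ for $|x|<R$. Elsewhere $\Theta$ is bounded uniformly in $R$. The assertion follows.
\end{proof}

\subsection{Polyhedral surfaces}

\begin{proof}[Proof of Theorem~\ref{nonconc}]
Regard $E$ as a $1$-form and $H$ as a $2$-form. Orthogonality to $\ker M$ gives $d^*E=0$ and $dH=0$, so $\CD U=MU$. Normalise $N_{k,w}(U)=1$. Then $\|(\CD-k)U\|\le w$, and by Lemma~\ref{cone} the mass within distance $R$ of a vertex is $\lesssim Rw$.

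We may assume that $\delta$ is small, since otherwise $k\lesssim1$ and the claim is trivial. Choose $R_1\simeq1/w$ with $R_1\ge C\delta$, such that $\G$ is conical within distance $4R_1$ of each vertex. Here $C$ is large and depends on the geometry. The balls of radius $C\delta$ about the vertices contribute $\lesssim\delta w\lesssim(k\delta)^\theta\mu_w$.

The set of points of $\G_\delta$ at distance at least $R_1$ from the vertices is covered by a bounded number of cut-offs with gradients $\lesssim w$. Near the support of each, $O$ agrees with a union of at most two wedges; half-spaces are wedges of angle $\pi$. By \eqref{loc}, Lemma~\ref{wedge} and \eqref{m}, this set contributes $\lesssim m(\delta(kw)^{1/2})\lesssim(k\delta)^\theta\mu_w$.

A dyadic shell of radius $R\in[C\delta,R_1]$ about a vertex is treated in the same way with $v=1/R$. Since $R^2w^2\lesssim Rw$, it contributes
\[
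\lesssim Rw\;m\big(\delta R^{-1}(1+kR)^{1/2}\big)\lesssim
\begin{cases}(k\delta)^\theta\mu_w\,(Rw)^{1/2},&R\ge1/k,\\[2pt]
(k\delta)^\theta\,(w/k)\,(kR)^{1-\theta},&R<1/k.\end{cases}
\]
Both series are geometric, and $w/k\lesssim\mu_w$.
\end{proof}

\begin{corollary}\label{cor}
For $V\in\bY_\perp$, $j\ge0$, and $\theta,w,\delta$ as above,
\[
k^{1-j}\|\curl^jV\|_{\G_\delta}\lesssim(k\delta)^{\theta/2}\mu_w^{1/2}\,\|\tau_w(\Lambda)^{\max\{j,1\}}V\|_k .
\]
If $w=k$, the exponent $\max\{j,1\}$ can be replaced by $j$.
\end{corollary}

\begin{proof}
Let $\curl=\mathcal U\Lambda$ be the polar decomposition. The field $U=(\mathcal U\Lambda^jV,\Lambda^jV)$ is orthogonal to $\ker M$, and one of its components is $\curl^jV$. Also $\|(M-k)U\|^2=2\|(\Lambda-k)\Lambda^jV\|^2$. Apply Theorem~\ref{nonconc}, and use $\lambda/k\le\tau_w(\lambda)$ and $k\tau_k(\lambda)\lesssim k+\lambda$.
\end{proof}

\section{Approximation and the gap property}\label{s6}

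Let $\bY_0$ consist of the fields in $\mathbf H(\curl,\Omega)$ with zero tangential trace on $\partial\Omega\setminus\G$. Extended by zero, they belong to $\bY$. Let $\mathbf N_h\subset\bY_0$ be the N\'ed\'elec space of degree $p$, so that $\sJ\mathbf N_h\subset\bX_h$. For a tetrahedron $K$, let $e_K(W)$ be the $L^2(K)$-distance from $W$ to the polynomial fields of degree $p$. We write $\omega_K$ and $\CN$ for a bounded number of layers of tetrahedra around $K$ and $\G$, respectively. This number may grow from one estimate to the next.

\begin{lemma}\label{cited}
Let $W\in\bY_0$.

{\rm(i) \cite[Theorem 1]{S}} One has $W=W_h+\nabla\phi+z$, where $W_h\in\mathbf N_h$, the $H^1$-functions $\phi$ and $z$ vanish on $\partial\Omega\setminus\G$, and
\[
h_K^{-1}\|\phi\|_K+\|\nabla\phi\|_K\lesssim\|W\|_{\omega_K},\qquad
h_K^{-1}\|z\|_K+\|\nabla z\|_K\lesssim\|\curl W\|_{\omega_K}.
\]

{\rm(ii) \cite{CV,EGSV}} The local commuting projection $\Pi W\in\mathbf N_h$ satisfies
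\begin{align*}
\|W-\Pi W\|_K&\lesssim\sum_{K'\subset\omega_K}\big(e_{K'}(W)+h_{K'}e_{K'}(\curl W)\big),\\
\|\curl(W-\Pi W)\|_K&\lesssim\sum_{K'\subset\omega_K}e_{K'}(\curl W).
\end{align*}
\end{lemma}

\begin{lemma}\label{layer}
For $W\in\bY_0$,
\begin{equation}\label{L1}
\dist(\sJ W,\bX_h)^2\lesssim\sum_{K\subset\CN}\big(k^2e_K(W)^2+e_K(\curl W)^2\big).
\end{equation}
If $\dv\sJ W\in\dv\bX_h$, then
\begin{equation}\label{L2}
\dist(\sJ W,\bX_h)\lesssim k\|W\|_\CN+(kh)^{1/2}\|\curl W\|_\CN .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ be the continuous piecewise linear function equal to one at the mesh vertices on $\G$ and zero at the others. By Lemma~\ref{cited}(i), $\sJ(W-W_h)=\sJ\nabla(\eta\phi)+\sJ(\eta z)$, with
\[
\|\nabla(\eta\phi)\|\lesssim\|W\|_\CN,\qquad h^{-1}\|\eta z\|+\|\nabla(\eta z)\|\lesssim\|\curl W\|_\CN .
\]
Hence $\dist(\sJ W,\bX_h)\lesssim k\|W\|_\CN+\|\curl W\|_\CN$. Applying this to $W-\Pi W$ gives \eqref{L1}.

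Under the additional assumption, $g=\sJ(\eta z)$ has divergence in $\dv\bX_h$ and lies in $H^{1/2}$ on each triangle. Its Raviart--Thomas interpolant $\Pi_{\rm RT}g\in\bX_h$ is thus well defined and has the same divergence. The standard scaling argument \cite{HS,BH} gives $\|g-\Pi_{\rm RT}g\|_T\lesssim h_T^{1/2}|g|_{H^{1/2}(T)}$. By \eqref{schur} and the trace theorem, $\|g-\Pi_{\rm RT}g\|_k\lesssim(kh)^{1/2}\|\nabla(\eta z)\|$. This proves \eqref{L2}.
\end{proof}

To pass from $\bY$ to $\bY_0$ we use a reflection. There is a smooth vector field $n$ transversal to $\partial\Omega$ such that $(y,t)\mapsto y+tn(y)$ is a bi-Lipschitz parametrisation of a collar of $\partial\Omega$, see \cite{HMT}. The map $\iota:y+tn(y)\mapsto y-tn(y)$ is bi-Lipschitz, fixes $\partial\Omega$, and is smooth over each face. For $V\in\bY$ put $W=\chi\,(V-\iota^*V)$ in $\Omega$. Here $\iota^*$ is the pull-back of $1$-forms, and $\chi$ is a fixed cut-off in the collar, equal to one near $\partial\Omega$. Then $W\in\bY_0$ and $\sJ W=\sJ V$. For large $k$,
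\[
\|W\|_\CN\lesssim\|V\|_{\G_{Ch}},\qquad\|\curl W\|_\CN\lesssim\|\curl V\|_{\G_{Ch}} .
\]
Use Corollary~\ref{cor} with $\theta=\frac12$, $w=k$ and $\delta=Ch$. With \eqref{L1} and $j=0,1$ it gives {\bf(B)}. With \eqref{L2} and $j=0$ it gives {\bf(C)}.

It remains to prove {\bf(A)}. A cut-off at distance $1/k$ from $\G$ shows that
\[
\|\sJ V\|_k\lesssim k\|V\|_{\G_{1/k}}+\|\curl V\|_{\G_{1/k}},
\]
so Corollary~\ref{cor} bounds the first term in (A). For the second, put $\mathfrak e=\sum_{j\le p+4}k^{2-2j}|\curl^jV|^2$. Each $K\subset\CN$ satisfies \eqref{grading} and $h_K\lesssim\ell_K$, and lies within $Ch_K$ of a point $x_K\in\G$. We claim that
\begin{equation}\label{local}
k^2e_K(W)^2+e_K(\curl W)^2\lesssim(h_K/\ell_K)^{2p+5}\int_{|x-x_K|<C\ell_K}\mathfrak e .
\end{equation}
This is trivial if $h_K\gtrsim\ell_K$. If $h_K/\ell_K$ is small, some ball $B$ about $x_K$ of radius $\simeq\ell_K$ meets $\partial\Omega$ in one face only, and $K\cup\iota(K)$ lies in the concentric ball of half the radius. Reflect the $2$-form $V$ from either side of that face, as in Lemma~\ref{half}. Interior estimates for the elliptic operator $\CD$ and the Sobolev embedding give
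\[
\sup_{K\cup\iota(K)}|\nabla^nV|\lesssim\ell_K^{-n-3/2}\sum_{j\le n+2}\ell_K^{\,j}\|\curl^jV\|_B,\qquad n\le p+1 .
\]
The same holds for the $1$-form $\curl V$. Since $\ell_K\le1/k$, Taylor's formula yields \eqref{local}.

By \eqref{grading}, $(h_K/\ell_K)^{2p+3}\lesssim(h_K/\ell_K)^{2s}\lesssim\eps^2(k\ell_K)^{-2s/\beta}$. Group the tetrahedra of $\CN$ by the dyadic size $\ell\le1/k$ of $\ell_K$. Within one group, the sum of $h_K^2$ over those $K$ that meet a ball of radius $C\ell$ is $\lesssim\ell^2$, by comparison with the area of $\G$ in a larger ball. Choose $\theta\in(2s/\beta,1)$. Then \eqref{L1}, \eqref{local} and Corollary~\ref{cor} give
\[
\dist(\sJ V,\bX_h)^2\lesssim\eps^2\sum_\ell(k\ell)^{-2s/\beta}\int_{\G_{C\ell}}\mathfrak e
\lesssim\eps^2\mu_w\|\tau_w(\Lambda)^{p+4}V\|_k^2\sum_\ell(k\ell)^{\theta-2s/\beta}.
\]
The last sum is bounded. This proves (A), and with it Theorem~\ref{upper}.

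We record one more consequence of \eqref{L1}. Let $y$ be a smooth tangential field supported in $B_r$, with $|\nabla^jy|\lesssim k^j$ for $j\le p+2$. Write $y=\sJ W$ with $W$ independent of $x_3$ near the face. As $\CN$ has volume $\lesssim h$,
\begin{equation}\label{smooth}
\dist(y,\bX_h)\lesssim(kh)^{p+3/2}k^{1/2}.
\end{equation}

\section{Proofs of Theorems~\ref{lower} and~\ref{rwg}}\label{s7}

Let $Z(\xi)=(|\xi|^2-\zeta^2)^{1/2}$ for $\xi\in\R^2$, with $\operatorname{Re}Z\ge0\ge\operatorname{Im}Z$. We use the Fourier representation familiar from planar screens (see, e.g., \cite{CH}),
\begin{equation}\label{weyl}
G_\zeta(x',x_3)=\frac1{(2\pi)^2}\int e^{i\xi\cdot x'}\,\frac{e^{-Z|x_3|}}{2Z}\,d\xi .
\end{equation}
With the unitary Fourier transform, currents supported in $B_{4r}$ satisfy
\begin{equation}\label{symbol}
a(u,\bar v)=\int\mathfrak a_\zeta(\xi)\hat u\cdot\overline{\hat v}\,d\xi,\qquad
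\mathfrak a_\zeta(\xi)=\frac{\xi\xi^\top-\zeta^2I}{2Z}=\frac Z2P_\xi-\frac{\zeta^2}{2Z}(I-P_\xi),
\end{equation}
where $P_\xi$ is the projection onto $\xi$. Replacing $\zeta$ by $ik$ gives the norm $\|\cdot\|_k$. Since this is a quotient norm, multiplication by a fixed smooth cut-off is uniformly bounded on $\bX$.

Below, $k$ is large, $h\ge k^{-2}$, and $b$ is a fixed power of $k$ with exponent in $(0,1)$. A quantity is \emph{negligible} if it is $O(k^{-n})$ with $n$ as large as we please. The next lemma shows that evanescent currents do not interact with the rest of $\G$.

\begin{lemma}\label{evan}
Let $y\in\bX\cap\mathbf L^2$ be supported in $B_r$, and let $v\in\bX$ vanish in $B_{2r}$. For every $n$,
\[
|a(y,v)|\lesssim\Big(k^3\sup_{|\xi|\le k+b}|\hat y(\xi)|+k^{-n}\|y\|_\G\Big)\|v\|_k .
\]
\end{lemma}

\begin{proof}
Let $\eta(\xi)\in[0,1]$ be a fixed smooth function of $(|\xi|-k)/b$, equal to $0$ for $|\xi|\le k+b/2$ and to $1$ for $|\xi|\ge k+b$. Define $G^\sharp$ by inserting $\eta$ in \eqref{weyl}. For $t=|\xi|-k\ge b/2$ we have $\operatorname{Re}Z\simeq|Z|\gtrsim t$ and $|\partial^\alpha Z|\lesssim|Z|t^{-|\alpha|}$. Hence
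\[
|\partial_\xi^\alpha(\eta e^{-Z|x_3|}/Z)|\lesssim t^{-|\alpha|}e^{-ct|x_3|}.
\]
Repeated integration by parts gives, for all $\alpha$ and $n$,
\begin{equation}\label{decay}
|\partial^\alpha G^\sharp(x)|\lesssim(k|x|)^{-n}\qquad(|x|\ge r/4),
\end{equation}
on both sides of the plane. Since $\int_{|\xi|\le2k}|Z|^{-1}d\xi\lesssim k$, the derivatives of order $j$ of $(G_\zeta-G^\sharp)*y$ are $\lesssim k^{j+1}\sup_{|\xi|\le k+b}|\hat y|$ on both sides.

Thus, outside $B_{3r/2}$, the field $E=(\nabla\dv+\zeta^2)(G_\zeta*y)$ is such that $|E|+k^{-1}|\curl E|$ is bounded by the expression in brackets. Finally, $a(y,v)=-\langle\chi E,v\rangle$ for a fixed compactly supported cut-off $\chi$ that vanishes on $B_{3r/2}$. By Green's formula this is at most $(\|\chi E\|+k^{-1}\|\curl(\chi E)\|)\|v\|_k$ in modulus.
\end{proof}

\subsection{Arbitrary meshes and degrees}

We replace a smooth right-hand side by a rapidly oscillating one that has the same action on $\bX_h$. A related idea is used for second-kind equations in \cite{GRS}.

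\begin{proof}[Proof of Theorem~\ref{lower}]
Fix a small $\gamma_1>0$ with $(p+\frac32)\gamma_1\le\gamma$. As $\Cqo\ge1$, we may assume that $k$ is large and $k^{-1}\le kh\le k^{-\gamma_1}$. Put $b=k^{\gamma_1}$, $Z_0=(kb)^{1/2}$ and
\[
g=k^{-p-1}\varphi(x)e^{i(k+2b)x_1},\qquad f_0=\partial_1^{p+1}g .
\]
Fix a large integer $n$. On each triangle $T$ meeting $\operatorname{supp}g$, choose $g_T\in C_0^\infty(T)$ with the same moments as $g1_T$ up to order $n$. We take a polynomial times a scaled bump function in the inscribed disc, so that $|\nabla^jg_T|\lesssim h^{-j}k^{-p-1}$. Let $f_1=\partial_1^{p+1}(g-\sum_Tg_T)$.

For $v\in\bX_h$, $\dv v$ is a polynomial of degree $p$ on each triangle. Integration by parts therefore gives
\begin{equation}\label{same}
\langle f_0-f_1,\dv v\rangle=0\qquad\forall v\in\bX_h .
\end{equation}
Moreover $|\nabla^jf_1|\lesssim h^{-j}(kh)^{-p-1}$, and the vanishing moments give $|\hat f_1|\lesssim(kh)^{n+1}$ for $|\xi|\le2k$. Hence each of the functions $f=f_0,\bar f_0,f_1$ is supported in $B_{r/2}$ and has a negligible Fourier transform on $|\xi|\le k+b$.

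For such an $f$ define $\phi$ by $\hat\phi=-2\eta\hat f/Z$. By \eqref{decay}, $\phi$ is negligible in all Schwartz seminorms outside $B_{3r/4}$. Put $y[f]=\nabla(\chi_0\phi)\in\bX$, where $\chi_0\in C_0^\infty(B_r)$ equals one on $B_{3r/4}$. Split a general $v\in\bX$ into a part supported in $B_{3r}$ and a part vanishing in $B_{2r}$. By \eqref{symbol} and Lemma~\ref{evan},
\begin{equation}\label{solve}
a(y[f],v)=\langle f,\dv v\rangle+(\text{negligible})\,\|v\|_k\qquad\forall v\in\bX .
\end{equation}

Let $z=y[\bar f_0]$, $z_0=y[f_0]$ and $z_1=y[f_1]$. The transform $\hat f_0$ decays rapidly away from $(k+2b)e_1$, and near that point $\operatorname{Re}Z\simeq|Z|\simeq Z_0$. Up to negligible terms, \eqref{solve}, \eqref{smooth} and \eqref{symbol} give
\begin{gather*}
|a(z,v)|\lesssim k^{1/2}\|v\|_k,\qquad
\operatorname{Re}a(z_0,z)=2\int|\xi|^2\eta\,\operatorname{Re}(Z^{-1})\,|\hat f_0|^2\gtrsim k^2/Z_0,\\
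\dist(z_0,\bX_h)\lesssim\eps k^{3/2}/Z_0,\qquad
\|z_1\|_k^2\lesssim\int|\xi||\hat f_1|^2\le\|f_1\|\,\|\nabla f_1\|\lesssim k/\eps^2 .
\end{gather*}

Assume $\Cqo<\infty$, and let $z_h$ be the Galerkin approximation of $z$. By symmetry and Galerkin orthogonality, every $u\in\bX$ satisfies
\[
|a(z-z_h,u)|=|a(z,u-u_h)|\lesssim\Cqo k^{1/2}\dist(u,\bX_h).
\]
By \eqref{same} and \eqref{solve}, $a(z_0-z_1,z_h)$ is $\Cqo$ times a negligible quantity. The identity
\[
a(z_0,z)=a(z-z_h,z_0)+a(z,z_1)-a(z-z_h,z_1)+a(z_0-z_1,z_h)
\]
now yields $k^2/Z_0\lesssim\Cqo(\eps k^2/Z_0+k/\eps)$. Thus $\Cqo\gtrsim\min\{\eps^{-1},\eps k^{(1-\gamma_1)/2}\}$, which implies \eqref{qolow}.
\end{proof}

\subsection{A spurious surface wave}

Now let $p=0$ and $\eps=(kh)^{3/2}$, with $kh$ small. Extend the mesh of Theorem~\ref{rwg} to the whole plane. Let $\CB(\xi)$ be the three-dimensional space of RWG fields $v$ for which $e^{-i\xi\cdot x}v$ is $h\Z^2$-periodic. Write $v=\sum_gv_ge^{i(\xi+g)\cdot x}$ with $g\in(2\pi/h)\Z^2$, and set
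\begin{gather*}
q_{\zeta,\xi}(v,w)=\mathfrak a_\zeta(\xi)v_0\cdot\bar w_0+\sum_{g\ne0}\frac{(\dv v)_g\overline{(\dv w)_g}-\zeta^2v_g\cdot\bar w_g}{2Z(\xi+g)},\\
[v]^2=\sum_{g\ne0}\frac{|(\dv v)_g|^2+k^2|v_g|^2}{k|g|},\qquad\tn{v}^2=|v_0|^2+[v]^2 .
\end{gather*}
A perfectly conducting plane carries no surface waves, because $\mathfrak a_k(\xi)$ is invertible for $|\xi|>k$. Its discretisation does carry them.

\begin{lemma}\label{wave}
There exists $t\simeq\eps^2$ with the following property. For $\kappa=k(1+t^2)^{1/2}$ and $\xi_*=\kappa e_1$, some $v\in\CB(\xi_*)$ satisfies
\[
q_{k,\xi_*}(v,\cdot)=0,\qquad v_0=(1,O(t^2)),\qquad\tn{v}\lesssim1 .
\]
Moreover, $\sup|w|\lesssim\tn{w}$ for all $w\in\CB(\xi_*)$.
\end{lemma}

\begin{proof}
Let $t>0$ be small. For $j=1,2$ let $b_j=\Pi_{\rm RT}(e_je^{i\kappa x_1})$. The interpolation error is $O(kh)$ and its divergence is $O(k^2h)$, so $[b_j]\lesssim\eps$. Let $b_3\in\CB(\xi_*)$ have flux only through the diagonal edges, normalised by $\sup|b_3|=(kh)^{1/2}$. Its divergence has size $(k/h)^{1/2}$ and takes opposite values on the two halves of each square.

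Let $kr_{ij}$ be the part of $q_{k,\xi_*}(b_j,b_i)$ with $g\ne0$. The matrix $(r_{ij})$ is Hermitian, and $|r_{ij}|\lesssim[b_i][b_j]$. In $r_{33}$ the divergence term is $\simeq1$ and the other term is $O((kh)^2)$. So $r_{33}\simeq[b_3]^2\simeq1$.

The sign of $r_{11}$ is decisive. On the mesh with $h=1$, consider the periodic functions $D=x_1-\Pi_0x_1$ and $P=(I-\Pi_{\rm RT})(x_1e_1)$, where $\Pi_0$ takes elementwise means. Taylor expansion on each triangle shows that $e=b_1-e_1e^{i\kappa x_1}$ satisfies
\[
e^{-i\kappa x_1}e=-i\kappa hP(x/h)+O(k^2h^2),\qquad e^{-i\kappa x_1}\dv e=\kappa^2hD(x/h)+O(k^3h^2).
\]
Write $|D|_*^2=\sum|D_g|^2/|g|$, with the sum over $g\in2\pi\Z^2\setminus\{0\}$, and likewise for $P$. It follows that
\[
r_{11}=\tfrac12\eps^2\big(|D|_*^2-|P|_*^2+O(kh+t^2)\big).
\]
Let $\mathsf s(x)=x-\lfloor x\rfloor-\frac12$. Inspecting the two triangles of the unit square gives
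\[
D=\tfrac13\big(2\mathsf s(x_1)+\mathsf s(x_2)+\mathsf s(x_1-x_2)\big).
\]
Next, $x_1e_1=\frac12x+(\partial_2,-\partial_1)\pi$ with $\pi(x)=\frac14(x_1^2+x_2^2-(x_1-x_2)^2)$. The field $x$ is interpolated exactly. So $P$ is the rotated gradient of the piecewise linear interpolation error of this quadratic, and that gradient equals
\[
\tfrac12\big(\mathsf s(x_1)e_1+\mathsf s(x_2)e_2-\mathsf s(x_1-x_2)(e_1-e_2)\big).
\]
The three sawtooth functions have disjoint Fourier supports. Their squared norms $|\cdot|_*^2$ are $c_0$, $c_0$ and $c_0/\sqrt2$, for some $c_0>0$. Therefore
\[
|D|_*^2-|P|_*^2=c_0\Big(\frac59+\frac1{9\sqrt2}-\frac12-\frac1{2\sqrt2}\Big)=\frac{c_0}{18}\Big(1-\frac7{\sqrt2}\Big)<0 ,
\]
and $-r_{11}\simeq\eps^2$.

The coefficients of $b_1,b_2,b_3$ at $g=0$ are $e_1+O(kh)$, $e_2+O(kh)$ and $O((kh)^{1/2})$. By adding correspondingly small multiples of $b_1$ and $b_2$, we make them exactly $e_1$, $e_2$ and $0$. All the estimates above remain valid. The $b_j$ form a basis in which the coordinates of $w$ are $\lesssim\tn{w}$. This proves the last assertion.

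In this basis, $k^{-1}q_{k,\xi_*}$ has the matrix $\operatorname{diag}(t/2,-1/(2t),0)+(r_{ij})$. Eliminating the third unknown replaces $r_{ij}$, for $i,j\le2$, by $\tilde r_{ij}=r_{ij}-r_{i3}r_{3j}/r_{33}=O(\eps^2)$. Since $\tilde r_{11}\le r_{11}$, we still have $-\tilde r_{11}\simeq\eps^2$. Eliminating the second unknown leaves the real scalar
\[
t/2+\tilde r_{11}+O(t\eps^4).
\]
It depends continuously on $t$. It is negative when $t/\eps^2$ is a small constant and positive when $t/\eps^2$ is a large one, so it vanishes at some $t\simeq\eps^2$. The corresponding null vector is $v=b_1+O(t\eps^2)b_2+O(\eps)b_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rwg}]
Take $t$, $\kappa$ and $v$ from Lemma~\ref{wave}. Then $\kappa-k\simeq kt^2\simeq k(kh)^6\ge k^\gamma$. Put $b=k^{\gamma/2}$. By \eqref{symbol}, $\|u\|_k\simeq k^{1/2}$, so \eqref{smooth} gives the first assertion. To prove the second, we cut the wave $v$ off to a discrete current $y$ with a small residual.

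\emph{Step 1: perturbation of $\xi_*$ and $k$.} Attach to each lattice point the three edges that leave it in the directions $e_1$, $e_2$ and $e_1+e_2$. For $w\in\CB(\xi_*)$, let $w^\xi\in\CB(\xi)$ have the same fluxes through the edges attached to the origin. Suppose $|\xi-\xi_*|\le b$, and put $d=1+|\xi-\xi_*|\ll kt^2$.

The periodic parts of $w^\xi$ and $w$ differ by $O(dh\sup|w|)$, and those of their divergences by $O(d\sup|w|)$. So the coefficients that enter $q$ differ by $O(d/k)\tn{w}$ in the norm $\tn{\cdot}$. In particular $\tn{w^\xi}\simeq\tn{w}$. On such coefficients the form $q_{\zeta,\xi}$ is bounded by $Ck/t$.

In passing from $(k,\xi_*)$ to $(\zeta,\xi)$, the weights with $g\ne0$ change by a relative amount $O(d/k)$. For $g=0$ we have $Z(\xi)=kt+O(d/t)$, $P_\xi-P_{\xi_*}=O(d/k)$ and $(I-P_{\xi_*})v_0=O(t^2)$. By \eqref{symbol}, $(\mathfrak a_\zeta(\xi)-\mathfrak a_k(\xi_*))v_0=O(d/t)$. Altogether,
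\begin{equation}\label{pert}
|q_{\zeta,\xi}(v^\xi,w)|\lesssim\frac dt\,\tn{w}\quad\forall w\in\CB(\xi),\qquad
\mathfrak a_\zeta(\xi)v^\xi_0\cdot e_1=\frac{kt}2+O\Big(\frac dt\Big).
\end{equation}

\emph{Step 2: the residual.} Define $y\in\bX_h$ by multiplying the fluxes of $v$ attached to each lattice point $x$ by $\varphi(x)$. Poisson summation gives
\[
\hat y(\xi+g)=\varphi^\sharp(\xi-\xi_*)\,v^\xi_g,\qquad\varphi^\sharp=\sum_g\hat\varphi(\cdot+g).
\]
In the dual cell centred at $\xi_*$, the factor $\varphi^\sharp(\xi-\xi_*)$ is $O(d^{-n})$ for every $n$. It is therefore negligible for $|\xi-\xi_*|>b$. In particular, $\hat y$ is negligible on $|\xi|\le k+b$.

First let $w\in\bX_h$ be supported in $B_{4r}$. The values $\hat w(\xi+g)$ are the coefficients of some $w(\xi)\in\CB(\xi)$, and
\[
k\int_{|\xi-\xi_*|\le b}\tn{w(\xi)}^2d\xi\lesssim\|w\|_k^2 .
\]
Fold the integral \eqref{symbol} onto the dual cell. As $1/Z$ is locally integrable, the part $|\xi-\xi_*|>b$ is negligible relative to $\|w\|_k$. The remaining part is the integral of $\varphi^\sharp(\xi-\xi_*)q_{\zeta,\xi}(v^\xi,w(\xi))$. By \eqref{pert} and the Cauchy--Schwarz inequality,
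\begin{equation}\label{resid}
|a(y,\bar w)|\lesssim t^{-1}k^{-1/2}\|w\|_k .
\end{equation}

For a general $w\in\bX_h$ put $w'=\Pi_{\rm RT}(\chi w)$, where $\chi\in C_0^\infty(B_{3r})$ equals one on $B_{5r/2}$. On each triangle, $\chi w-w'$ and its divergence have norms $\lesssim h(\|w\|_T+\|\dv w\|_T)$. We also have the standard inverse inequality
\[
k^2\|w\|^2_{B_{7r/2}}+\|\dv w\|^2_{B_{7r/2}}\lesssim h^{-1}\|w\|_k^2 .
\]
With \eqref{schur}, these bounds give $\|w'\|_k\lesssim\|w\|_k$. As $w-w'$ vanishes in $B_{2r}$, Lemma~\ref{evan} extends \eqref{resid} to all $w\in\bX_h$.

\emph{Step 3: conclusion.} The Fourier transform of $\bar u$ is $\hat\varphi(\xi-\xi_*)e_1$. By \eqref{symbol} and the second relation in \eqref{pert},
\[
a(y,u)=\tfrac12kt\,\|\varphi\|^2+O(1/t).
\]
Since $kt^2\gtrsim k^\gamma$, this has modulus $\simeq kt$. Every Galerkin solution satisfies $a(y,u_h)=a(y,u)$, so \eqref{resid} yields
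\[
\|u_h\|_k\gtrsim kt^2\,k^{1/2}\simeq k(kh)^6\|u\|_k .
\]
As $k(kh)^6\ge k^\gamma$ is large, the same lower bound holds for $\|u-u_h\|_k$.
\end{proof}

\end{document}
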